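\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}

\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ta}{T_\alpha}
\newcommand{\Tl}{T_\ell}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized quadrangles and $\PSp_4(q)$]{A short proof of the classification of point-primitive and line-primitive generalized quadrangles with socle $\PSp_4(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a group with socle $\PSp_4(q)$, $q\ge3$, acts primitively on the points and on the lines of a finite thick generalized quadrangle. Ou and Lu proved that, up to duality, the quadrangle is $W(3,q)$, or $q=3$ and it is $H(3,4)$. We give a short proof of this theorem that needs no computer. The largest stabilizers are treated through their subdegrees, and most of the others through the substructures fixed by involutions and by elements of order five.

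\medskip\noindent Keywords: generalized quadrangle; primitive group; fixed substructure.
\end{abstract}

\maketitle

\section{Introduction}

A finite \emph{generalized quadrangle} of order $(s,t)$ is a point--line geometry with $s+1$ points on each line and $t+1$ lines on each point, in which two points lie on at most one line and a point off a line is collinear with exactly one point of that line. It is \emph{thick} if $s,t\ge2$. Exchanging points and lines gives the \emph{dual} quadrangle, of order $(t,s)$. These geometries go back to Tits \cite{Tits}, and our reference for them is \cite{PT}.

The classical examples come from polar spaces of rank two. Two of them concern us: the quadrangle $W(3,q)$ of totally isotropic subspaces of a $4$-dimensional symplectic space over $\mathbb F_q$, and the Hermitian quadrangle $H(3,4)$, of order $(4,2)$. The group $\PSp_4(q)$ acts on the first, and $\PSp_4(3)\cong\PSU_4(2)$ acts on the second.

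Bamberg, Giudici, Morris, Royle and Spiga \cite{BGMRS} showed that a group acting primitively on both the points and the lines of a thick quadrangle is almost simple. The possible socles have since been examined family by family: sporadic groups in \cite{BE}, $\PSL_2(q)$ in \cite{FL}, $\PSU_3(q)$ in \cite{LZZ}, and Suzuki and Ree groups in \cite{ABG,Aru}. Recently Burness, Feng and Lu \cite{BFL} proved that the quadrangle is classical if the group is also flag-transitive. For the socle $\PSp_4(q)$ they rely on the following theorem of Ou and Lu \cite{OL}, which does not assume flag-transitivity.

\begin{theorem}\label{main}
Let $G$ be a group of automorphisms of a finite thick generalized quadrangle $\cS$, primitive on points and on lines. Suppose that $G$ is almost simple with socle $\PSp_4(q)$, $q\ge3$. Then, up to duality, either $\cS\cong W(3,q)$, or $q=3$ and $\cS\cong H(3,4)$.
\end{theorem}

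The proof in \cite{OL} runs through the pairs formed from nineteen types of stabilizer and solves a Diophantine problem for many of them. It uses computer searches and the determination of the integral points on two elliptic curves. We give a proof in which whole families of pairs are treated at once. For even $q$, a single class of involutions deals with all non-parabolic stabilizers together. For odd $q$, the main tool is an inequality for automorphisms that fix many points and many lines (Lemma~\ref{many}), whose hypothesis can be checked for one stabilizer at a time. The longest calculation is the trial division of nine integers by the primes up to $23$.

Like \cite{OL}, we start from the tables of maximal subgroups in \cite{BHR}. The idea of letting a centralizer act on a fixed substructure, and of obtaining a contradiction when it is abelian, comes from Feng and Lu \cite{FL} and is also used in \cite{LZZ,OL}. Lemma~\ref{many} adapts the argument by which Bamberg, Popiel and Praeger \cite[Lemma 2.2]{BPP} bound the number of fixed points; the difference is that we count points and lines together. Subdegree arguments are standard in this subject; see, for example, \cite{BFL}.

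Section~\ref{s:back} contains the geometric tools, and Section~\ref{s:groups} the facts about $\PSp_4(q)$. Theorem~\ref{main} is proved in Section~\ref{s:proof}.

\section{Preliminaries on generalized quadrangles and permutation groups}\label{s:back}

In this section $\cS$ is a finite thick generalized quadrangle of order $(s,t)$, with point set $\cP$ and line set $\cL$. We put $v=|\cP|$ and $b=|\cL|$.

\subsection{Parameters}

By \cite[1.2.1, 1.2.3]{PT},
\[
v=(s+1)(st+1),\qquad b=(t+1)(st+1),\qquad s\le t^2,\qquad t\le s^2 .
\]
The first two formulas also hold for quadrangles that are not thick. Part (3) of the next lemma can be found in \cite[Lemma 2.1]{BFL}.

\begin{lemma}\label{par}
Put $\rho=v/b=(s+1)/(t+1)$. Then:
\begin{enumerate}
\item $\max(s+1,t+1)^2<\min(v,b)$;
\item if $\rho\ge1/2$, then $\rho t^3<b$;
\item $\rho^4<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $(t+1)^2<b$, and $(t+1)^2\le s^2t+st+1<v$. The other two inequalities are dual to these.

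(2) The claim is equivalent to $t^3<2st^2+st+(t+1)^2$, which holds because $t\le2s+1$.

(3) We may assume $\rho\ge1$. Since $\rho\le(t^2+1)/(t+1)<t$, the claim follows from (2).
\end{proof}

\subsection{Fixed points of permutations}

The following facts are standard.

\begin{lemma}\label{fix}
Let a finite group $T$ act transitively on $\Omega$ with point stabilizer $H$, and let $g\in H$.
\begin{enumerate}
\item $|\Fix(g)|=|\Omega|\,|g^T\cap H|/|g^T|=|C_T(g)|\,|g^T\cap H|/|H|$.
\item If $g^T\cap H=g^H$, then $C_T(g)$ is transitive on $\Fix(g)$, a set of size $|C_T(g)|/|C_H(g)|$.
\item If $\langle g\rangle$ is a Sylow subgroup of $H$, then $N_T(\langle g\rangle)$ is transitive on $\Fix(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a double count. If $g$ fixes the coset $Hx$, then $xgx^{-1}\in H$. So the representative $x$ can be chosen to centralize $g$ in (2), and to normalize $\langle g\rangle$ in (3).
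\end{proof}

\subsection{Fixed substructures}

For $g\in\Aut(\cS)$, let $\cS_g=(\cP_g,\cL_g)$ be the geometry of fixed points and fixed lines, and put $v_g=|\cP_g|$ and $b_g=|\cL_g|$. A \emph{grid} consists of the $mm'$ cells of an $m\times m'$ array as points, with the $m+m'$ rows and columns as lines, where $m,m'\ge2$.

\begin{lemma}[{\cite[2.4.1, 2.2.1]{PT}}]\label{PT}
If $g\in\Aut(\cS)$ fixes a point and a line, then one of the following holds:
\begin{enumerate}
\item[(a)] some fixed point lies on all fixed lines, or some fixed line contains all fixed points;
\item[(b)] $\cS_g$ is a grid or the dual of a grid;
\item[(c)] $\cS_g$ is a thick subquadrangle, of order $(s',t')$ say.
\end{enumerate}
In case \textup{(c)}, $s'<s$ implies $s't'\le s$, and $t'<t$ implies $s't'\le t$.
\end{lemma}

\begin{lemma}[{see \cite[Corollary 2.3]{FL}}]\label{trans}
Suppose that $v_g,b_g\ge2$ and that a subgroup $N$ of $\Aut(\cS)$ normalizing $\langle g\rangle$ is transitive on $\cP_g$ and on $\cL_g$. Then $\cS_g$ is a generalized quadrangle of some order $(s',t')$, where $s',t'\ge1$.
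\end{lemma}

\begin{proof}
In case (a) of Lemma~\ref{PT}, the distinguished point or line is unique and so is fixed by $N$, which is impossible. In case (b), transitivity forces $m=m'$, so $\cS_g$ has order $(m-1,1)$ or $(1,m-1)$.
\end{proof}

\begin{lemma}\label{many}
Suppose that $v_g>2\sqrt v$ and $b_g>2\sqrt b$. Put $x=v_g/v$ and $y=b_g/b$. Then $y<\frac32x^2$ or $x<\frac32y^2$.
\end{lemma}

\begin{proof}
By duality we may assume $s\le t$. By Lemma~\ref{par}(1), both $v_g$ and $b_g$ exceed $2(t+1)$. In cases (a) and (b) of Lemma~\ref{PT}, one of them is at most $2(t+1)$. So $\cS_g$ is a thick subquadrangle, of order $(s',t')$ say. If $s'<s$, then $s't'\le s$, and
\[
v_gb_g=(s'+1)(t'+1)(s't'+1)^2\le2(s+1)^3\le4(s+1)(s^2+1)\le4v\le4\sqrt{vb},
\]
contrary to the hypothesis. Hence $s'=s$, and
\[
\frac y{x^2}=\frac{st+1}{t+1}\cdot\frac{t'+1}{st'+1}<\frac{t'+1}{t'}\le\frac32 .\qedhere
\]
\end{proof}

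The last lemma of this section is the familiar observation that commuting automorphisms produce triangles; compare \cite[Lemma 2.5]{FL}.

\begin{lemma}\label{abelian}
Let an abelian group $A$ act semiregularly on the points and on the lines of a generalized quadrangle of order $(s',t')$, not necessarily thick. If $A$ has $m$ orbits on points, then $s'+1\le2m$.
\end{lemma}

\begin{proof}
Otherwise some line $\ell$ contains three distinct points $\beta,\beta^g,\beta^h$ with $g,h\in A$. Then the distinct lines $\ell,\ell^g,\ell^h$ form a triangle with vertices $\beta^g,\beta^h,\beta^{gh}$, which is impossible.
\end{proof}

\section{Subgroups and conjugacy classes of $\PSp_4(q)$}\label{s:groups}

Let $T=\PSp_4(q)$, where $q\ge3$ is a power of the prime $p$. Thus $|T|=q^4(q^2-1)(q^4-1)/\gcd(2,q-1)$. For odd $q$ we identify $T$ with $\Omega_5(q)$, acting on a $5$-dimensional space $V$ with a nondegenerate quadratic form $Q$.

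\subsection{Maximal subgroups}

\begin{lemma}[{\cite[Tables 8.12--8.14, 8.22, 8.23]{BHR}}]\label{max}
Let $G$ be almost simple with socle $T$, and let $M$ be a maximal subgroup of $G$ not containing $T$. Up to $\Aut(T)$-conjugacy, $H=M\cap T$ is a maximal parabolic subgroup, or a Borel subgroup with $q$ even, or a subgroup in Table~\ref{t:even} or Table~\ref{t:odd}.
\end{lemma}

\begin{table}[ht]
\caption{Non-parabolic subgroups for even $q$. The last column is explained in Lemma~\ref{inv-even}.}\label{t:even}
\begin{tabular}{llll}
\toprule
$H$ & $|H|$ & Condition & $c(H)$\\
\midrule
$\Sp_2(q)\wr \mathrm S_2$ & $2q^2(q^2-1)^2$ & & $2q^2$\\
$\Sp_2(q^2){:}2$ & $2q^2(q^4-1)$ & & $2q^2$\\
$(q\pm1)^2{:}\mathrm D_8$ & $8(q\pm1)^2$ & & $8$\\
$(q^2+1){:}4$ & $4(q^2+1)$ & & $4$\\
$\Sp_4(q_0)$ & $q_0^4(q_0^2-1)(q_0^4-1)$ & $q=q_0^r$, $r$ prime & $q_0^4$\\
$\Sz(q)$ & $q^2(q^2+1)(q-1)$ & $q\ge8$, $q$ not a square & $q^2$\\
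\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Non-parabolic subgroups for odd $q$.}\label{t:odd}
\small
\begin{tabular}{llll}
\toprule
Type & $H$ & $|H|$ & Condition\\
\midrule
$\mathsf N_1$ & stabilizer of a nondegenerate $1$-space & $q^2(q^2-1)(q^2\pm1)$ & \\
$\mathsf N_2$ & stabilizer of a nondegenerate $2$-space & $q(q^2-1)(q\pm1)$ & $q\ge5$\\
$\mathsf F$ & $\Omega_5(q_0).\gcd(2,r)\le\SO_5(q_0)$ & $\gcd(2,r)\,|\Omega_5(q_0)|$ & $q=q_0^r$, $r$ prime\\
$\mathsf L$ & $\PSL_2(q)$ & $q(q^2-1)/2$ & $p\ge5$, $q\ge7$\\
\midrule
small & $2^4{:}\mathrm A_5$ & $960$ & $q=p\equiv\pm3\pmod8$\\
 & $2^4{:}\mathrm S_5$ & $1920$ & $q=p\equiv\pm1\pmod8$\\
 & $\mathrm S_6$ & $720$ & $q=p\equiv\pm1\pmod{12}$\\
 & $\mathrm A_6$ & $360$ & $q=p\equiv\pm5\pmod{12}$, $q\ne7$\\
 & $\mathrm A_7$ & $2520$ & $q=7$\\
\bottomrule
\end{tabular}
\end{table}

The last six groups in Table~\ref{t:odd} act on $V$ as follows. The group $2^4{:}\mathrm S_5$ consists of the signed permutation matrices of determinant $1$, and $2^4{:}\mathrm A_5$ of those whose permutation is even. For $\mathrm A_6$ and $\mathrm A_7$, the space $V$ is the nontrivial composition factor of a natural permutation module. The same holds for $\mathrm S_6$ after tensoring with the sign character. Finally, $\PSL_2(q)$ acts on the space of binary quartic forms.

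\subsection{Elements of order two and five}

For even $q$, the group $T=\Sp_4(q)$ has three classes of involutions \cite{AS,En}. Two of them have centralizers of order $q^4(q^2-1)$ and are exchanged by graph automorphisms: the transvections, and the involutions $g$ with $(x,xg)=0$ for all vectors $x$. The third class, which we call $\mathcal C$, is $\Aut(T)$-invariant and has centralizers of order $q^4$.

\begin{lemma}\label{inv-even}
If $H$ is in Table~\ref{t:even}, then $\mathcal C\cap H$ is a single $H$-class, and its elements have centralizers in $H$ of order $c(H)$.
\end{lemma}

\begin{proof}
In $\Sp_2(q)\wr\mathrm S_2$ and in $\Sp_2(q^2){:}2$, an involution $g$ outside the obvious subgroup of index two satisfies $(x,xg)=0$ for all $x$. It follows that $\mathcal C$ meets the first group in the pairs $(g_1,g_2)$ of involutions of $\Sp_2(q)$, and the second in the involutions of $\Sp_2(q^2)$. This gives the first two rows. It also gives the next two, since $(q\pm1)^2{:}\mathrm D_8=\mathrm D_{2(q\pm1)}\wr\mathrm S_2$ lies in the first group and the Frobenius group $(q^2+1){:}4$ lies in the second. For $\Sp_4(q_0)$, apply the description of the three classes over $\mathbb F_{q_0}$. Finally, $\Sz(q)$ has one class of involutions, with centralizers of order $q^2$ \cite{Suz}. This class lies in $\mathcal C$ because $\Sz(q)$ is centralized by an automorphism exchanging the other two classes.
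\end{proof}

For odd $q$, let $\epsilon=\pm1$ with $q\equiv\epsilon\pmod4$. An involution of $\SO_5(q)$ lies in $T$ exactly when its $(-1)$-eigenspace has square discriminant \cite[\S\S2.5--2.6]{KL}. So $T$ has two classes of involutions, with representatives $z$ and $w$ whose $(-1)$-eigenspaces have dimensions $4$ and $2$. Their centralizers are of types $\mathsf N_1$ and $\mathsf N_2$, and
\[
n:=|z^T|=\tfrac12q^2(q^2+1),\qquad |C_T(w)|=q(q^2-1)(q-\epsilon).
\]

\begin{lemma}\label{inv-odd}
Let $q\ge7$ be odd.
\begin{enumerate}
\item Suppose that $H$ has type $\mathsf N_2$ or $\mathsf F$, or is $2^4{:}\mathrm A_5$, $2^4{:}\mathrm S_5$ or $\mathrm S_6$. Then $i=|z^T\cap H|$ satisfies $5\le i\le q^2$, and $z$ fixes more than $2\sqrt{|T:H|}$ cosets of $H$.
\item For $H=2^4{:}\mathrm A_5$, $2^4{:}\mathrm S_5$, $\mathrm S_6$, $\mathrm A_6$, $\mathrm A_7$, the ratio $|w^T\cap H|/|H|$ equals $\frac7{96}$, $\frac{13}{192}$, $\frac1{12}$, $\frac18$, $\frac1{24}$, respectively.
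\item If $H$ has type $\mathsf L$, then its involutions form one $H$-class. This class lies in $w^T$ and has centralizers in $H$ of order $q-\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{fix}(1), the second assertion says that $\kappa i^2/|H|>4$, where
\[
\kappa=\frac{|T|}{n^2}=\frac{2(q^2-1)^2}{q^2+1},\qquad\text{so that}\qquad 2q^2-6<\kappa<2q^2 .
\]
In particular $\kappa>92$, and $\kappa>16q$ if $q\ge9$. It therefore suffices to show that $i^2/|H|>1/7$, or that $q\ge9$ and $i^2/|H|>1/(4q)$. The class $z^T$ consists of the maps $-r_a$, where $r_a$ is the reflection in a vector $a$ with $Q(a)$ in a prescribed square class.

Let $H$ be the stabilizer of a nondegenerate $2$-space $W$. Then $-r_a\in H$ exactly when $a\in W$ or $a\in W^\perp$. These give $(q\pm1)/2$ and $q(q\pm1)/2$ elements of $z^T$, respectively. Thus $q(q-1)/2\le i\le(q+1)^2/2$, and $i^2/|H|\ge q(q-1)/\bigl(4(q+1)^2\bigr)>1/7$.

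Let $H$ have type $\mathsf F$, so that $q\ge9$. Let $n_0,\kappa_0$ be the values of $n,\kappa$ for $\Omega_5(q_0)$. There are $q_0^4$ reflections over $\mathbb F_{q_0}$, so $n_0\le i\le q_0^4\le q^2$. Also $i^2/|H|\ge1/(2\kappa_0)>1/(4q_0^2)\ge1/(4q)$.

In $2^4{:}\mathrm A_5$, $2^4{:}\mathrm S_5$ and $\mathrm S_6$, counting negatives of reflections gives $i=5$, $25$ and $15$. In the first case $q\ge11$ and $i^2/|H|>1/44$. In the other two cases $i^2/|H|>1/7$.

(2) Among the signed permutation matrices, the involutions with a $2$-dimensional $(-1)$-eigenspace are $10$ diagonal matrices, $60$ lying over double transpositions, and $60$ lying over transpositions. This gives $70$ and $130$ elements for the first two groups. In the remaining groups, $w^T$ contains the double transpositions and, for $\mathrm S_6$, the triple transpositions. This gives $60$, $45$ and $105$ elements.

(3) An involution of $\PSL_2(q)$ has eigenvalues $1,-1,1,-1,1$ on quartic forms. The other assertions are standard properties of $\PSL_2(q)$.
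\end{proof}

\begin{lemma}\label{five}
Let $q=p\ge7$, let $H$ be small, and let $g\in H$ have order $5$. Then $\langle g\rangle$ is a self-centralizing Sylow subgroup of $H$, and some element of $H$ inverts $g$. The class $g^T$ does not depend on $H$. The group $C_T(g)$ is abelian, of order $(p^2+1)/2$ if $p\equiv\pm2\pmod5$, and of order $(p\mp1)^2/2$ if $p\equiv\pm1\pmod5$.
\end{lemma}

\begin{proof}
The assertions about $H$ are clear in each of the five groups. In each of them $g$ is a $5$-cycle and has five distinct eigenvalues on $V$. So its preimage of order $5$ in $\Sp_4(p)$ has characteristic polynomial $(X^5-1)/(X-1)$. The elements of $\Sp_4(p)$ with this polynomial are regular semisimple and form one class. Their centralizers are maximal tori, of order $p^2+1$ or $(p\mp1)^2$ in the respective cases. As $g$ has odd order, $C_T(g)$ is the image of such a torus.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

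Let $\cS$ and $G$ be as in Theorem~\ref{main}, and let $T$ be the socle of $G$. Being normal in $G$, the group $T$ is transitive on $\cP$ and on $\cL$. For a point $\alpha$ and a line $\ell$, the stabilizers $\Ta$ and $\Tl$ are therefore among the subgroups in Lemma~\ref{max}, and
\[
v=|T:\Ta|,\qquad b=|T:\Tl|,\qquad \rho=v/b=|\Tl|/|\Ta| .
\]
The hypotheses are self-dual, so every lemma below also holds with $\Ta$ and $\Tl$ exchanged.

\subsection{The case of a large stabilizer}

The point $\alpha$ is collinear with $k=s(t+1)$ other points and non-collinear with $k'=s^2t$ points. Both sets are unions of $G_\alpha$-orbits, and
\begin{equation}\label{e:k}
k+k'=v-1,\qquad k\le s(s^2+1),\qquad 1<\frac{2s}3\le\frac{k'}k=\frac{st}{t+1}<s .
\end{equation}

\begin{lemma}\label{parabolic}
If $\Ta$ is a maximal parabolic subgroup, then $\cS$ is isomorphic to $W(3,q)$ or its dual.
\end{lemma}

\begin{proof}
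We may identify $\cP$ with the point set of $W(3,q)$ or of its dual. Here $T$ has subdegrees $1$, $q(q+1)$ and $q^3$. Since $k<k'$, the two quadrangles have the same collinearity graph. In both, the lines are the maximal cliques of this graph.
\end{proof}

\begin{lemma}\label{borel}
The group $\Ta$ is not a Borel subgroup.
\end{lemma}

\begin{proof}
Suppose that it is. Then $q\ge4$ is even and $v=(q+1)^2(q^2+1)$ is odd. Being maximal in $G$, the group $G_\alpha$ must exchange the two maximal parabolic subgroups containing $\Ta$. By the Bruhat decomposition, the subdegrees of $G$ are then $1$, $2q$, $2q^2$, $2q^3$ and $q^4$. We use \eqref{e:k} throughout.

If $k\ge2q^3$, then $s>q$, so $k'\ge\frac43(q+1)q^3>q^4+2q^2+2q\ge v-1-k$, a contradiction. Hence $k\le2q^2+2q$ and $k'\ge q^4+2q^3$. Now $s>k'/k>q^2/2\ge8$, so $t+1=k/s<4+4/q\le5$. As $s\le t^2$, this forces $(s,t)=(9,3)$. But then $v=280$ is even.
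\end{proof}

\begin{lemma}\label{N1}
If $q$ is odd and $\Ta$ has type $\mathsf N_1$, then $q=3$ and $\cS\cong H(3,4)$.
\end{lemma}

\begin{proof}
Let $\Ta$ be the stabilizer of $\langle a\rangle$, let $\eta=\pm1$ be the type of $a^\perp$, and put $e=(q^2-\eta)/2$. Then $v=q^2(q^2+\eta)/2$ and $v-1=e(q^2+2\eta)$. The points other than $\alpha$ correspond to the spaces $\langle\mu a+x\rangle$ with $0\ne x\in a^\perp$ and $Q(\mu a+x)=Q(a)$. The group $\Omega(a^\perp)$ is transitive on the nonzero vectors of each given norm \cite[Lemma 2.10.5]{KL}. There are $2qe$ of these if the norm is nonzero, and $2(q+\eta)e$ if it is zero. So its orbits on $\cP\setminus\{\alpha\}$ have lengths $qe$ (for $\mu=0$), $2qe$ or $2(q+\eta)e$.

It follows that $k\ge qe$ and that $e$ divides $sk-k'=s^2$. We have $s^2\ne2e$, since $q^2\pm1$ is not a square. If $s^2=e$, then $(s+1/s)^2=e+2+1/e<2e-1\le q^2$, so $k\le(s+1/s)e<qe$, which is false. Hence $s^2\ge3e$.

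Suppose that $q\ge5$. By \eqref{e:k},
\[
\frac{st}{t+1}=\frac{v-1}k-1\le q-1+\frac2q<q .
\]
Thus $s<3q/2$, and so $t+1=k/s>2e/3\ge8$. The same inequality now gives $s<9q/8$. Then $s^2<81q^2/64<3e$, a contradiction.

So $q=3$, $v\le45$ and $s^2\ge12$. This forces $(s,t)=(4,2)$, and $H(3,4)$ is the only quadrangle of that order \cite[5.3.2, 3.2.3]{PT}.
\end{proof}

\subsection{The remaining case when $q$ is even}

\begin{lemma}\label{even}
The groups $\Ta$ and $\Tl$ do not both occur in Table~\ref{t:even}.
\end{lemma}

\begin{proof}
Suppose that they do, and take $g\in\mathcal C$. By Lemmas~\ref{inv-even} and~\ref{fix}(2), the $2$-group $C_T(g)$ is transitive on $\cP_g$ and on $\cL_g$, and
\[
v_g=q^4/c(\Ta),\qquad b_g=q^4/c(\Tl).
\]
By Lemma~\ref{trans}, $\cS_g$ is a quadrangle of some order $(s',t')$. The numbers $s'+1$, $t'+1$ and $s't'+1$ are powers of $2$. If $s',t'>1$, then $s'\equiv t'\equiv3\pmod4$, and $s't'+1\equiv2\pmod4$ is not a power of $2$. So, up to duality, $t'=1$. Then $b_g^2=4v_g$, that is,
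\[
4c(\Tl)^2=q^4c(\Ta).
\]
Since $4\le c(H)\le2q^2$ throughout Table~\ref{t:even}, there are two possibilities.
\begin{itemize}
\item $c(\Tl)=q^2$ and $c(\Ta)=4$. Then $\Tl$ is $\Sz(q)$ or $\Sp_4(q^{1/2})$, and $\Ta=(q^2+1){:}4$. So $\rho\ge q^2(q-1)(q^2-1)/\bigl(4(q^2+1)\bigr)$.
\item $c(\Tl)=2q^2$ and $c(\Ta)=16$. Then $\Tl$ is in one of the first two rows, and $\Ta=\Sp_4(2)$. So $\rho\ge q^2(q^2-1)^2/360$.
\end{itemize}
In both cases $\rho>q^3/8\ge q^{3/2}$, while $b\le q^2(q+1)(q^2+1)<q^6$. This contradicts Lemma~\ref{par}(3).
\end{proof}

\subsection{The remaining case when $q$ is odd}\label{ss:odd}

In this subsection we assume that $q$ is odd, and that each of $\Ta,\Tl$ is small or has type $\mathsf N_2$, $\mathsf F$ or $\mathsf L$. Note that if an odd prime divides both $s+1$ and $t+1$, then $st+1\equiv2$ modulo that prime.

\begin{lemma}\label{q7}
We have $q\ge7$.
\end{lemma}

\begin{proof}
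If $q=3$, then $v=b=27$, which is not of the form $(s+1)(s^2+1)$.

If $q=5$, then $v,b\in\{3,4,6,8\}\cdot1625$, where $1625=5^3\cdot13$. Since $v,b\le13000$, the numbers $s+1$ and $t+1$ are not both divisible by $125$. Hence $5$ divides $st+1$. Then one of $s+1,t+1$ is prime to $5$, so $st+1=125d$ for some integer $d$. If $13$ divides $d$, then $s+1,t+1\le8$, which is absurd. So $13$ divides $s+1$ and $t+1$, giving $d\le8$ and $125d\equiv2\pmod{13}$. But this congruence says that $d\equiv10\pmod{13}$.
\end{proof}

\begin{lemma}\label{zcase}
One of $\Ta,\Tl$ is $\mathrm A_6$, $\mathrm A_7$ or of type $\mathsf L$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{inv-odd}(1) applies to both, and so Lemma~\ref{many} applies to $z$. Put $i=|z^T\cap\Ta|$ and $j=|z^T\cap\Tl|$, so that $v_z/v=i/n$ and $b_z/b=j/n$. Up to duality we get $j<3i^2/(2n)$. As $i^2\le q^4<2n$, this gives $j<3$, whereas $j\ge5$.
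\end{proof}

\begin{lemma}\label{N2F}
The group $\Tl$ does not have type $\mathsf N_2$ or $\mathsf F$.
\end{lemma}

\begin{proof}
Suppose that it does. By Lemma~\ref{zcase}, $\Ta$ is $\mathrm A_6$, $\mathrm A_7$ or of type $\mathsf L$. If $\Ta=\mathrm A_6$, then $q=p\ge17$ and $\Tl$ has type $\mathsf N_2$. Then $\rho\ge p(p^2-1)(p-1)/360>p^{3/2}$ and $b<p^6$, contradicting Lemma~\ref{par}(3).

In the other two cases, a Sylow $p$-subgroup $Y$ of $\Ta$ has order $q$. All its non-identity elements are regular, that is, they have a single Jordan block on $V$. A Sylow $p$-subgroup $U$ of $\Tl$ has a subgroup $R\ne1$, of index less than $q$, that contains no regular element. For type $\mathsf N_2$, take $R=U$, which acts trivially on a $2$-space. For type $\mathsf F$, take the unipotent radical of the stabilizer of a singular $1$-space in $\Omega_5(q_0)$; it has index $q_0$, and its elements satisfy $(g-1)^3=0$. Consequently neither of $U,Y$ is conjugate to a subgroup of the other.

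Thus $U$ fixes no point on $\ell$, and $Y$ fixes no line through $\alpha$. So $p$ divides $s+1$ and $t+1$, and does not divide $st+1$. Since $q^3\mid v$ and $q^2\mid b$, we get $q^3\mid s+1$ and $q^2\mid t+1$. Then $v>q^3(q^3-1)(q^2-1)>q^7$, whereas $v\le q^3(q^4-1)$.
\end{proof}

\begin{lemma}\label{small}
The groups $\Ta$ and $\Tl$ are not both small.
\end{lemma}

\begin{proof}
Suppose that they are. Take $g$ as in Lemma~\ref{five}, and put $N=N_T(\langle g\rangle)$ and $A=C_T(g)/\langle g\rangle$. Then $g$ fixes a point and a line, and the abelian group $A$ acts semiregularly on $\cP_g$ and on $\cL_g$. By Lemma~\ref{fix}(3), $N$ is transitive on both sets. Now $N/C_T(g)$ has order dividing $4$, and the stabilizer of each element of $\cS_g$ contains an element inverting $g$. So $A$ has $m\le2$ orbits on $\cP_g$, and at most two orbits on $\cL_g$.

By Lemma~\ref{trans}, $\cS_g$ is a quadrangle of some order $(s',t')$. Lemma~\ref{abelian} and its dual give $s'+1\le2m$ and $s',t'\le3$. Hence
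\[
m|A|=v_g=(s'+1)(s't'+1)\le20m .
\]
By Lemma~\ref{five}, $|A|\le20$ leaves only $p=7,11,13$, with $|A|=5,10,17$. So $v_g\in\{5,10,17,20,34\}$. But for $1\le s',t'\le3$, the values of $(s'+1)(s't'+1)$ are $4,6,8,9,15,16,21,28$ and $40$.
\end{proof}

\begin{lemma}\label{L}
The group $\Tl$ does not have type $\mathsf L$.
\end{lemma}

\begin{proof}
Suppose that it does. By Lemmas~\ref{inv-odd}(3) and~\ref{fix}(2), $C_T(w)$ is transitive on $\cL_w$, and $b_w=q^3-q$. If $\Ta$ also has type $\mathsf L$, then Lemma~\ref{trans} gives $(s'+1)(s'^2+1)=q^3-q$ for some integer $s'$. This is impossible, as the left side is too small for $s'\le q-1$ and too large for $s'\ge q$.

By the dual of Lemma~\ref{N2F}, $\Ta$ is therefore small, and $q=p$. Let $\lambda$ be the ratio for $\Ta$ in Lemma~\ref{inv-odd}(2). By Lemma~\ref{fix}(1), $\rho':=v_w/b_w=\lambda(p-\epsilon)$. Hence
\begin{equation}\label{e:rho}
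\rho'\le(p+1)/8,\qquad\text{and}\qquad \rho'>(p-1)/15\ \text{ if } p\ge11 .
\end{equation}

\smallskip
\textbf{Step 1: $\cS_w$ is a thick subquadrangle.} Let $u\in C_T(w)$ have order $p$. Neither stabilizer has an element of order $2p$, so $u$ fixes no element of $\cS_w$. This excludes case (a) of Lemma~\ref{PT}. In case (b), the element $u$ of odd order would preserve the set of rows and the set of columns, so $p^2$ would divide $v_w$ or $b_w$. It divides neither, because the conditions in Table~\ref{t:odd} ensure that $p$ does not divide the numerator of $\lambda$. So $\cS_w$ is thick, of order $(s',t')$ say. Applying Lemma~\ref{par}(2) to $\cS_w$ and using \eqref{e:rho}, we obtain
\begin{equation}\label{e:t}
t'^3<15p(p+1)\qquad\text{if } p\ge11 .
\end{equation}

\smallskip
\textbf{Step 2: $p\le37$.} Suppose that $p\ge41$. We have $b=p^3(p^4-1)$ and $\rho\ge p(p^2-1)/3840>1$, so $t^3<3840p^2(p^2+1)$ by Lemma~\ref{par}(2). For $p\ge41$, this bound and \eqref{e:t} give
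\[
t+1<15.7\,p^{4/3},\qquad t'+1<2.6\,p^{2/3}.
\]
Since $b\le(t+1)(t^3+1)$, we also have $t>p>t'$. So $s't'\le t$ by Lemma~\ref{PT}, and
\[
p^3-p=(t'+1)(s't'+1)\le(t'+1)(t+1)<40.9\,p^2 .
\]
This is false for $p\ge41$.

\smallskip
\textbf{Step 3: the primes $7\le p\le37$.} We have $2\le t'\le27$, by \eqref{e:t} for $p\ge11$, and because $t'^2<b_w=336$ for $p=7$. Moreover, $t'$ divides $b_w-1=p^3-p-1$. The following table lists all divisors $t'$ in this range, with the value of $s'$ determined by $b_w=(t'+1)(s't'+1)$.
\[
\begin{array}{c|ccccccccc}
p&7&11&13&17&19&23&29&31&37\\ \hline
p^3-p-1&335&1319&2183&4895&6839&12143&24359&29759&50615\\
t'&5&-&-&5,\ 11&7&-&-&-&5\\
s'&11&&&163,\ 37&122&&&&1687
\end{array}
\]
In all five cases $\rho'=(s'+1)/(t'+1)$ exceeds $(p+1)/8$, contradicting \eqref{e:rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Ta$ or $\Tl$ is a maximal parabolic subgroup, or has type $\mathsf N_1$, then the conclusion follows from Lemma~\ref{parabolic} or Lemma~\ref{N1}. Suppose that this is not the case. For even $q$, Lemmas~\ref{max}, \ref{borel} and~\ref{even} give a contradiction. For odd $q$, the assumptions of Section~\ref{ss:odd} hold. Lemmas~\ref{N2F} and~\ref{L} and their duals then show that both stabilizers are small, contradicting Lemma~\ref{small}.
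\end{proof}

\begin{thebibliography}{99}

\bibitem{Aru} V. Arumugam, Large Ree groups acting point and line-primitively on finite generalised quadrangles, arXiv:2610.39690.

\bibitem{ABG} V. Arumugam, J. Bamberg and M. Giudici, Low rank groups of Lie type acting point and line-primitively on finite generalised quadrangles, arXiv:2405.03790.

\bibitem{AS} M. Aschbacher and G. M. Seitz, Involutions in Chevalley groups over fields of even order, \emph{Nagoya Math. J.} 63 (1976), 1--91.

\bibitem{BE} J. Bamberg and J. Evans, No almost simple sporadic group acts primitively on the points of a generalised quadrangle, arXiv:2007.06161.

\bibitem{BGMRS} J. Bamberg, M. Giudici, J. Morris, G. F. Royle and P. Spiga, Generalised quadrangles with a group of automorphisms acting primitively on points and lines, \emph{J. Combin. Theory Ser. A} 119 (2012), 1479--1499.

\bibitem{BPP} J. Bamberg, T. Popiel and C. E. Praeger, Simple groups, product actions, and generalised quadrangles, \emph{Nagoya Math. J.} 234 (2019); arXiv:1702.07308.

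\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge University Press, 2013.

\bibitem{BFL} T. C. Burness, T. Feng and J. Lu, Primitive flag-transitive generalized quadrangles, arXiv:2610.38819.

\bibitem{En} H. Enomoto, The characters of the finite symplectic group $\Sp(4,q)$, $q=2^f$, \emph{Osaka J. Math.} 9 (1972), 75--94.

\bibitem{FL} T. Feng and J. Lu, On finite generalized quadrangles with $\PSL(2,q)$ as an automorphism group, \emph{Des. Codes Cryptogr.} 91 (2023); arXiv:2206.06626.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{LZZ} J. Lu, Y. Zhang and H. Zou, Nonexistence of generalized quadrangles with a point-primitive and line-primitive automorphism group with socle $\PSU(3,q)$, $q\ge3$, 2024.

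\bibitem{OL} M. Ou and J. Lu, Generalized quadrangles with a point-primitive and line-primitive automorphism group with socle $\PSp_4(q)$, \emph{Des. Codes Cryptogr.} 94 (2026), Paper No. 189; arXiv:2607.20879.

\bibitem{PT} S. E. Payne and J. A. Thas, \emph{Finite Generalized Quadrangles}, 2nd edition, European Mathematical Society, 2009.

\bibitem{Suz} M. Suzuki, On a class of doubly transitive groups, \emph{Ann. of Math.} 75 (1962), 105--145.

\bibitem{Tits} J. Tits, Sur la trialit\'e et certains groupes qui s'en d\'eduisent, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 2 (1959), 13--60.

\end{thebibliography}

\end{document}
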